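\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ET}[1]{\mathbb{E}_{\Theta}\left[#1\right]}
\newcommand{\PT}[1]{\mathbb{P}_{\Theta}\left[#1\right]}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Cycles of weighted random permutations]
{A short proof of the limit theorems for the cycles of weighted
random permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For two classes of cycle weights, Nikeghbali and Zeindler estimated
the characteristic functions of the cycle counts and of the total
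number of cycles of a weighted random permutation, and deduced
Poisson, Gaussian and mod-Poisson limit theorems. Their proofs rest
on two theorems of Hwang, obtained by Hankel contour integration and
by the convolution method. We give a short self-contained proof with
the same error terms. We subtract the singular part of the generating
function and differentiate what is left, after which it is enough to
take absolute values. We also determine the exact range of mod-Poisson
convergence in the second class, which can be smaller than originally
stated.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns random permutations in which each cycle carries a
weight depending on its length. For $\sigma\in S_n$, let
$C_m=C_m(\sigma)$ be the number of cycles of length $m$, and let
$K_{0n}=C_1+\dots+C_n$.

\begin{definition}
Given non-negative weights $\Theta=(\theta_m)_{m\ge1}$, put $h_0=1$ and
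\[
 h_n=\frac1{n!}\sum_{\sigma\in S_n}\prod_{m=1}^n\theta_m^{C_m(\sigma)}.
\]
When $h_n>0$, the weighted measure on $S_n$ is
$\PT{\sigma}=\frac{1}{n!\,h_n}\prod_{m=1}^n\theta_m^{C_m(\sigma)}$.
\end{definition}

Constant weights $\theta_m=\theta$ give the Ewens measure, which is
uniform for $\theta=1$. In that case the $C_m$ converge to independent
Poisson variables with means $\theta/m$, and $K_{0n}$ is asymptotically
Gaussian with mean and variance $\theta\log n$; see \cite{ABT}.
Non-constant weights arise from the Bose gas, and many regimes are
studied in \cite{BUV,EU}.

Nikeghbali and Zeindler \cite{NZ} extended both limit theorems, with
error terms, to weights for which
\[
 g(t)=\sum_{m\ge1}\frac{\theta_m}{m}t^m
\]
has a logarithmic singularity. They allow two hypotheses: analytic
continuation of $g$ (the class $\F$), or a rate of convergence for the
weights (the class $e\F$). In each case the difficulty is to estimate
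the coefficients of $Q(t)e^{wg(t)}$, with $Q$ holomorphic, uniformly in
the complex parameter $w$. For this they quote two theorems of Hwang
\cite{H94,H99}, as does the later paper \cite{HNNZ}. The first is proved
by estimating the pieces of a Hankel contour, following Flajolet and
Odlyzko \cite{FO}. The second is proved by the convolution method. In
its usual form, this method cuts a Cauchy product into ranges and
compares shifted binomial coefficients with one another. Short versions,
under stronger hypotheses than ours, are in \cite{KW} and
\cite[Section~2]{AP}.

Our purpose is to replace both arguments by one simple device. After
rescaling, the generating function is $(1-t)^{-z}H(t)$, and the error
term is the $n$th coefficient of
\[
 D(t)=(1-t)^{-z}\bigl(H(t)-H(1)\bigr).
\]
Estimating this coefficient directly requires cancellation. For the
derivatives of $D$ no cancellation is needed. In the class $e\F$ we use
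the identity
\begin{equation}\label{eq:key}
 D'(t)=(1-t)^{-z}\left(H'(t)+z\,\frac{H(t)-H(1)}{1-t}\right)
\end{equation}
and bound a single sum term by term. In the class $\F$ we differentiate
a fixed number of times and bound Cauchy's integral on a circle. No
contour is deformed, no sum or integral is cut into ranges, and all
complex $z$ are treated together. Beyond textbook facts (Cauchy's
inequalities, Euler's product for $\Gamma$, Fourier inversion and
L\'evy's theorem), nothing is quoted.

The ingredients have precedents, and the contribution here is the way
they are put together. Differentiating a remainder is the principle of
Darboux's method. Granville and Koukoulopoulos \cite{GK} use high
derivatives in place of a Hankel contour for Dirichlet series. Our bound
for derivatives in the class $\F$ is the one behind singular
differentiation \cite[Section~VI.10]{FS}, and it is known from \cite{FO}
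that a circle suffices for strong singularities. The work closest to
\eqref{eq:key} is that of Zacharovas \cite{Z}. For fixed real $z>0$, he
controls the same error through the coefficients of $t(1-t)^{-z}H'(t)$,
by a Tauberian theorem whose proof uses \cite{FO}. The second term in
\eqref{eq:key} completes this series to an exact derivative, so no
Tauberian theorem is needed. Finally, the largest-index bound that we
use for $H$ is a standard idea in the theory of subexponential
sequences; compare \cite{CNW}.

The paper proceeds as follows. Numbers of statements in \cite{NZ} refer
to the arXiv version of May 2011.
\begin{itemize}
\item Section~\ref{sec:prep} proves the coefficient estimate. All the
analysis is there.
\item Section~\ref{sec:cycles} deduces Theorem~3.1 of \cite{NZ} and its
corollary, on the cycle counts.
\item Section~\ref{sec:total} deduces Lemma~4.1 and Theorems~4.2 and~4.4
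of \cite{NZ}, on $K_{0n}$. The normalization in Theorem~4.2 has to be
corrected, and in the class $e\F$ Theorem~4.4 needs a restriction.
\item Section~\ref{sec:example} shows that this restriction is exactly
the right one.
\end{itemize}
We do not revisit the further applications in \cite{NZ} (distances to
the Poisson law, large deviations and particular models).

\section{Combinatorics and coefficient estimates}\label{sec:prep}

\subsection{Generating functions on $S_n$}

We write $[t^n]f$, or $f_n$, for the coefficient of $t^n$ in a power
series $f$. The only combinatorial input is the classical cycle index
formula.

\begin{lemma}\label{lem:index}
For complex numbers $a_1,a_2,\dots$,
\[
 \frac1{n!}\sum_{\sigma\in S_n}\prod_{m=1}^n a_m^{C_m(\sigma)}
 =[t^n]\exp\Bigl(\sum_{m\ge1}\frac{a_m}{m}t^m\Bigr).
\]
In particular $h_n=[t^n]e^{g(t)}$.
\end{lemma}

\begin{proof}
If $\sum mc_m=n$, then $n!/\prod_m m^{c_m}c_m!$ permutations have
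$C_m=c_m$ for all $m$. The left side is therefore the coefficient of
$t^n$ in $\prod_m\sum_{c\ge0}(a_mt^m/m)^c/c!$.
\end{proof}

\subsection{Differentiating the remainder}

The following are the two hypotheses of \cite{NZ}.

\begin{definition}
Let $r,\theta>0$ and put $u(t)=g(t)-\theta\log\frac{1}{1-t/r}$.
\begin{enumerate}
\item We say that $g\in\F(r,\theta)$ if, for some $R>r$ and
$0<\phi<\pi/2$, the function $g$ is holomorphic in
\[
 \Delta=\{t:\ |t|<R,\ t\ne r,\ |\arg(t-r)|>\phi\},
\]
and $u(t)=K+O(|t-r|)$ as $t\to r$ in $\Delta$, for a constant $K$.
\item For $0<\gamma\le1$, we say that $g\in e\F(r,\theta,\gamma)$ if
$u_m=O(r^{-m}m^{-1-\gamma})$, that is,
$\theta_mr^m=\theta+O(m^{-\gamma})$. In this case we put $K=u(r)$.
\end{enumerate}
\end{definition}

The definitions in \cite{NZ} also admit $\theta=0$, but the limit
theorems require $\theta>0$. For instance, $g(t)=t$ would belong to
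$\F(1,0)$ and gives $C_1=n$.

From now on $g$ belongs to one of the two classes, $n$ is large, and
\[
 \lambda_n=K+\theta\log n,\qquad
 \eps_n(w)=
 \begin{cases}
  n^{-1}, & g\in\F(r,\theta),\\[2pt]
  n^{\max(0,-\theta\Re w)-\gamma}\log n, & g\in e\F(r,\theta,\gamma).
 \end{cases}
\]
Thus $\eps_n:=\eps_n(1)$ is $1/n$ or $n^{-\gamma}\log n$, and
$1/n\le\eps_n\le\eps_n(w)$.

\begin{theorem}\label{thm:coef}
Fix $A\ge1$ and $\rho>r$. Uniformly for complex $|w|\le A$ and for
holomorphic functions $Q$ on $|t|<\rho$ with $|Q|\le A$,
\[
 [t^n]\,Q(t)e^{wg(t)}
 =\frac{e^{wK}n^{\theta w-1}}{r^n}
  \left(\frac{Q(r)}{\Gamma(\theta w)}+O\bigl(\eps_n(w)\bigr)\right).
\]
\end{theorem}

\begin{proof}
Replacing $t$ by $rt$, we may assume that $r=1$. Implied constants
depend only on $g$, $A$ and $\rho$. Put $z=\theta w$, $x=\Re z$ and
$H=Qe^{wu}$, with $H(1)=Q(1)e^{wK}$. Then
\[
 Q(t)e^{wg(t)}=H(1)(1-t)^{-z}+D(t),\qquad
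 D(t)=(1-t)^{-z}\bigl(H(t)-H(1)\bigr).
\]
The coefficients $\beta_n=z(z+1)\cdots(z+n-1)/n!$ of $(1-t)^{-z}$ satisfy
\begin{equation}\label{eq:euler}
 n^{1-z}\beta_n
 =z\prod_{k=1}^{n-1}\Bigl(1+\frac zk\Bigr)\Bigl(1+\frac1k\Bigr)^{-z}
 =\frac1{\Gamma(z)}+O\Bigl(\frac1n\Bigr),
\end{equation}
because this is a partial product of Euler's product for $1/\Gamma(z)$,
whose factors are $1+O(k^{-2})$. It remains to prove that
$D_n=O(n^{x-1}\eps_n(w))$.

\medskip\noindent\emph{The class $e\F$.}
There is a constant $M$ such that both $f=Q$ and $f=wu$ satisfy
$\sum_m|f_m|\le M$ and $|f_m|\le Mm^{-1-\gamma}$ for $m\ge1$. Among
$\ell$ indices with sum $n$, one is at least $n/\ell$. Hence the $n$th
coefficient of a product of $\ell$ such series has modulus at most
$\ell M^\ell(\ell/n)^{1+\gamma}$. Applying this to each term of
$H=\sum_{\ell\ge1}Q\,(wu)^{\ell-1}/(\ell-1)!$ gives
$H_n=O(n^{-1-\gamma})$. In particular $H(1)=\sum_m H_m$.

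The coefficient of $t^{j-1}$ in the large bracket of \eqref{eq:key} is
therefore
\[
 jH_j-z\sum_{m\ge j}H_m=O(j^{-\gamma}),
\]
while $\beta_{k-1}=O(k^{x-1})$ by \eqref{eq:euler}. Comparing
coefficients of $t^{n-1}$ in \eqref{eq:key}, we get
\begin{equation}\label{eq:sum}
 n|D_n|\ll\sum_{\substack{j+k=n+1\\ j,k\ge1}}j^{-\gamma}k^{x-1}
 \le n^{1-\gamma+\max(x,0)}\sum_{\substack{j+k=n+1\\ j,k\ge1}}\frac1{jk}
 \ll n^{\max(x,0)-\gamma}\log n,
\end{equation}
since $\frac1{jk}=\frac1{n+1}\bigl(\frac1j+\frac1k\bigr)$. This is the
required bound.

\medskip\noindent\emph{The class $\F$.}
Fix $c\in(0,1)$ with $1+2c<\min(R,\rho)$ and $\arcsin c<\pi/2-\phi$.
If $|t|<1$, then $\Re(t-1)<0$ and $|1-t|<2$. So the disc
$|\zeta-t|\le c|1-t|$ lies in
\[
 \Omega=\{\zeta\ne1:\ |\zeta|\le1+2c,\
 |\arg(\zeta-1)|\ge\pi/2-\arcsin c\}\subset\Delta .
\]
As $\Omega\cup\{1\}$ is compact, $u(\zeta)-K=O(|1-\zeta|)$ on all of
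$\Omega$. The same bound then holds for $H(\zeta)-H(1)$, and so
$D(\zeta)=O(|1-\zeta|^{1-x})$ on $\Omega$. Fix an integer
$k\ge\theta A+3$. On the disc above, $|1-\zeta|/|1-t|$ lies between
$1-c$ and $1+c$, so Cauchy's inequality gives
\[
 D^{(k)}(t)=O\bigl(|1-t|^{1-x-k}\bigr)\qquad(|t|<1).
\]
On the circle $|t|=\tau:=1-1/n$ we have $|1-t|\ge1/n$. Since
$x+k\ge3$, it follows that $D^{(k)}(t)=O(n^{x+k-3}|1-t|^{-2})$ there.
The mean of $|1-t|^{-2}$ on this circle is $\sum_{j\ge0}\tau^{2j}\le n$.
Cauchy's formula for $[t^{n-k}]D^{(k)}$ now yields
\[
 n(n-1)\cdots(n-k+1)\,|D_n|\,\tau^{n-k}=O(n^{x+k-2}).
\]
As $\tau^{n-k}\ge1/4$, we obtain $D_n=O(n^{x-2})$.
\end{proof}

\noindent\textbf{Remark.}
The logarithm can often be removed, although we do not need this.
Separating $k\le n/2$ from $k>n/2$ bounds the first sum in
\eqref{eq:sum} by a constant times
$n^{-\gamma}\sum_{k\le n}k^{x-1}+n^{x-1}\sum_{j\le n}j^{-\gamma}$.
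For fixed $x<0$ this is $O(n^{-\gamma})$, as in Hwang's theorem. For
fixed $x>0$ and $\gamma<1$ it is $O(n^{x-\gamma})$.

\begin{corollary}\label{cor:ratio}
We have
\begin{equation}\label{eq:hn}
 h_n=\frac{e^Kn^{\theta-1}}{r^n\,\Gamma(\theta)}\bigl(1+O(\eps_n)\bigr),
\end{equation}
so $h_n>0$ for large $n$. With the uniformity of Theorem~\ref{thm:coef},
\begin{equation}\label{eq:ratio}
 \frac{[t^n]\,Q(t)e^{wg(t)}}{h_n}
 =e^{\lambda_n(w-1)}
 \left(Q(r)\frac{\Gamma(\theta)}{\Gamma(\theta w)}
       +O\bigl(\eps_n(w)\bigr)\right).
\end{equation}
\end{corollary}

\begin{proof}
Take $w=1$ and $Q=1$ in Theorem~\ref{thm:coef} to get \eqref{eq:hn}.
Then divide, using $\eps_n\le\eps_n(w)$.
\end{proof}

\section{Limit theorem for the cycle counts}\label{sec:cycles}

We first apply \eqref{eq:ratio} with $w=1$.

\begin{theorem}\label{thm:cycles}
Fix $b\ge1$. For $s\in\R^b$ put
$Q_s(t)=\exp\bigl(\sum_{m=1}^b\frac{\theta_m}{m}(e^{is_m}-1)t^m\bigr)$.
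Then
\begin{equation}\label{eq:gfcycles}
 h_n\,\ET{e^{i(s_1C_1+\dots+s_bC_b)}}=[t^n]\,Q_s(t)e^{g(t)},
\end{equation}
and, uniformly in $s$,
\[
 \ET{e^{i(s_1C_1+\dots+s_bC_b)}}=Q_s(r)+
 \begin{cases}
  O(1/n), & g\in\F(r,\theta),\\
  O(n^{-\gamma}\log n), & g\in e\F(r,\theta,\gamma).
 \end{cases}
\]
\end{theorem}

\begin{corollary}
Let $Y_1,\dots,Y_b$ be independent Poisson variables with means
$\theta_mr^m/m$. Then $(C_1,\dots,C_b)$ converges in distribution to
$(Y_1,\dots,Y_b)$. Moreover, uniformly in the integers $c_1,\dots,c_b$,
\[
 \PT{C_1=c_1,\dots,C_b=c_b}
 =\mathbb{P}[Y_1=c_1,\dots,Y_b=c_b]+O(\eps_n).
\]
\end{corollary}

\begin{proof}
The characteristic function of $(Y_1,\dots,Y_b)$ is $Q_s(r)$. Multiply
the estimate of Theorem~\ref{thm:cycles} by $e^{-i\sum c_ms_m}$ and
average over $s\in[-\pi,\pi]^b$. This gives the second assertion, which
implies the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
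Lemma~\ref{lem:index}, with $a_m=\theta_me^{is_m}$ for $m\le b$ and
$a_m=\theta_m$ for $m>b$, gives \eqref{eq:gfcycles}. The functions $Q_s$
are bounded on $|t|<2r$ uniformly in $s$, so \eqref{eq:ratio} applies
with $w=1$ and $Q=Q_s$.
\end{proof}

\section{The total number of cycles}\label{sec:total}

We now apply \eqref{eq:ratio} with $Q=1$.

\begin{lemma}\label{lem:total}
We have $h_n\,\ET{w^{K_{0n}}}=[t^n]e^{wg(t)}$ and, uniformly for bounded
complex $w$,
\begin{equation}\label{eq:total}
 \ET{w^{K_{0n}}}=e^{\lambda_n(w-1)}
 \left(\frac{\Gamma(\theta)}{\Gamma(\theta w)}
       +O\bigl(\eps_n(w)\bigr)\right).
\end{equation}
In particular, uniformly for $s\in\R$,
\begin{align*}
 \ET{e^{isK_{0n}}}
 &=e^{\lambda_n(e^{is}-1)}
   \left(\frac{\Gamma(\theta)}{\Gamma(\theta e^{is})}
         +O\Bigl(\frac1n\Bigr)\right)
 &&\text{if }g\in\F(r,\theta),\\
 \ET{e^{isK_{0n}}}
 &=e^{\lambda_n(e^{is}-1)}\frac{\Gamma(\theta)}{\Gamma(\theta e^{is})}
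   +O\Bigl(\frac{\log n}{n^\gamma}\Bigr)
 &&\text{if }g\in e\F(r,\theta,\gamma).
\end{align*}
\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:index} with $a_m=w\theta_m$, and then
\eqref{eq:ratio}. For the last line, note that if $|w|=1$, then
\[
 |e^{\lambda_n(w-1)}|\,\eps_n(w)
 \ll n^{\theta(\max(\Re w,0)-1)-\gamma}\log n\le n^{-\gamma}\log n .
 \qedhere
\]
\end{proof}

\begin{theorem}
In both classes,
\[
 \frac{K_{0n}-\theta\log n}{\sqrt{\theta\log n}}
 \xrightarrow{\ d\ }\mathcal N(0,1).
\]
\end{theorem}

\begin{proof}
Fix $s\in\R$ and take $w=\exp(is/\sqrt{\theta\log n})$ in
\eqref{eq:total}. The bracket tends to $1$, and
$\lambda_n(w-1)=is\sqrt{\theta\log n}-s^2/2+o(1)$. Apply L\'evy's
continuity theorem.
\end{proof}

The denominator is printed as $\theta\sqrt{\log n}$ in
\cite[Theorem~4.2]{NZ}, but the computation there also gives
$\sqrt{\theta\log n}$.

Following \cite{KN}, we say that $K_{0n}$ converges in the mod-Poisson
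sense, with parameters $\lambda_n$, if the functions
\[
 \Psi_n(s)=e^{\lambda_n(1-e^{is})}\,\ET{e^{isK_{0n}}}
\]
converge locally uniformly on $\R$.

\begin{theorem}\label{thm:mod}
Let $\Psi(s)=\Gamma(\theta)/\Gamma(\theta e^{is})$.
\begin{enumerate}
\item If $g\in\F(r,\theta)$, then $K_{0n}$ converges in the mod-Poisson
sense, and $\Psi_n=\Psi+O(1/n)$ uniformly on $\R$.
\item If $g\in e\F(r,\theta,\gamma)$, then $\Psi_n\to\Psi$ locally
uniformly on $\{s:\theta\cos s>-\gamma\}$. In particular, $K_{0n}$
converges in the mod-Poisson sense whenever $\theta<\gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:total}, $\Psi_n(s)=\Psi(s)+O(\eps_n(e^{is}))$.
\end{proof}

\section{An example}\label{sec:example}

Theorem~4.4 of \cite{NZ} asserts convergence for every $s$ in the class
$e\F$ as well, as a consequence of the last estimate of
Lemma~\ref{lem:total}. The error in that estimate is additive, however,
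and need not stay small after multiplication by
$e^{\lambda_n(1-e^{is})}$. In fact the assertion can fail at every point
left out by Theorem~\ref{thm:mod}.

\begin{proposition}
Let $\theta>0$, $0<\gamma\le1$ and $s\in\R$ satisfy
$\theta\cos s\le-\gamma$. There are weights
$\theta_m\in\{\theta,\theta+m^{-\gamma}\}$, so that
$g\in e\F(1,\theta,\gamma)$, for which $\Psi_n(s)$ has no limit.
\end{proposition}

\begin{proof}
Put $w=e^{is}$ and $y_n=n^{1-\theta w}[t^n]e^{wg(t)}$. Then $y_n$ is
$w\theta_nn^{-\theta w}$ plus a function of
$\theta_1,\dots,\theta_{n-1}$. The two permitted values of $\theta_n$
therefore give values of $y_n$ at distance
$n^{-\theta\cos s-\gamma}\ge1$ from each other. Choosing the weights one
after another, we can arrange that $|y_n-y_{n-1}|\ge1/2$ for all
$n\ge2$, so that $(y_n)$ diverges. On the other hand,
\[
 \Psi_n(s)=e^{K(1-w)}\,\frac{n^{\theta-1}}{h_n}\,y_n,
\]
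and $n^{\theta-1}/h_n$ has a finite non-zero limit by \eqref{eq:hn}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} A.~Afshar and S.~Porritt,
\emph{The function field Sath\'e--Selberg formula in arithmetic
progressions and `short intervals'}, arXiv:1709.01963.

\bibitem{ABT} R.~Arratia, A.~D.~Barbour and S.~Tavar\'e,
\emph{Logarithmic Combinatorial Structures: a Probabilistic Approach},
European Mathematical Society, 2003.

\bibitem{BUV} V.~Betz, D.~Ueltschi and Y.~Velenik,
\emph{Random permutations with cycle weights},
Ann. Appl. Probab. \textbf{21} (2011).

\bibitem{CNW} J.~Chover, P.~Ney and S.~Wainger,
\emph{Functions of probability measures},
J. Analyse Math. \textbf{26} (1973).

\bibitem{EU} N.~Ercolani and D.~Ueltschi,
\emph{Cycle structure of random permutations with cycle weights},
Random Structures Algorithms \textbf{44} (2014).

\bibitem{FO} P.~Flajolet and A.~Odlyzko,
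\emph{Singularity analysis of generating functions},
SIAM J. Discrete Math. \textbf{3} (1990).

\bibitem{FS} P.~Flajolet and R.~Sedgewick,
\emph{Analytic Combinatorics}, Cambridge University Press, 2009.

\bibitem{GK} A.~Granville and D.~Koukoulopoulos,
\emph{Beyond the LSD method for the partial sums of multiplicative
functions}, arXiv:1710.01389.

\bibitem{HNNZ} C.~Hughes, J.~Najnudel, A.~Nikeghbali and D.~Zeindler,
\emph{Random permutation matrices under the generalized Ewens measure},
Ann. Appl. Probab. \textbf{23} (2013).

\bibitem{H94} H.-K.~Hwang,
\emph{Th\'eor\`emes limites pour les structures combinatoires et les
fonctions arithm\'etiques}, Ph.D. thesis, \'Ecole polytechnique, 1994.

\bibitem{H99} H.-K.~Hwang,
\emph{Asymptotics of Poisson approximation to random discrete
distributions: an analytic approach},
Adv. in Appl. Probab. \textbf{31} (1999).

\bibitem{KW} D.~E.~Knuth and H.~S.~Wilf,
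\emph{A short proof of Darboux's lemma},
Appl. Math. Lett. \textbf{2} (1989).

\bibitem{KN} E.~Kowalski and A.~Nikeghbali,
\emph{Mod-Poisson convergence in probability and number theory},
arXiv:0905.0318.

\bibitem{NZ} A.~Nikeghbali and D.~Zeindler,
\emph{The generalized weighted probability measure on the symmetric
group and the asymptotic behavior of the cycles}, arXiv:1105.2315.

\bibitem{Z} V.~Zacharovas,
\emph{Ces\`aro summation and multiplicative functions on a symmetric
group}, arXiv:0811.1082.

\end{thebibliography}
\end{document}
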